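\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbf{C}}
\def\ZZ{\mathbf{Z}}
\def\sl{\mathfrak{sl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\baselineskip=13pt

\title[Additive diameter two]{An elementary proof that large subspaces of $\sl_n(\C)$ have additive diameter two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jezernik and \v{S}penko proved that, for $n \neq 4$, a subspace of $\sl_n(\C)$ of dimension greater than $(n-1)^2$ spans $\sl_n(\C)$ together with one of its conjugates. We give a short, self-contained proof that uses only linear algebra and limits. It needs no fixed point theorem, no classification of Borel stable subspaces, and no separate verification for small $n$. The same count shows that the only exception is $n=4$ in dimension $10$. The method also recovers the optimality of additive diameters in irreducible representations of $\SL_2(\C)$.
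\end{abstract}

\maketitle

\section{Introduction}

\subsection{Additive diameters}

Suppose a group $G$ acts linearly on a finite-dimensional complex vector space $V$. How many translates of a subspace $U \leq V$ does it take to span $V$? Jezernik and \v{S}penko \cite{JS25} call the answer the \emph{$G$-additive diameter},
\[
  \diam_+^G(V,U) = \min \{ r \mid g_1 \cdot U + \dots + g_r \cdot U = V \text{ for some } g_1, \dots, g_r \in G \},
\]
and use it to bound the number of summands in Waring-type problems. The diameter is at least $\lceil \dim V / \dim U \rceil$, and it is \emph{optimal} when equality holds. This can fail even if $U$ is almost all of $V$.

\begin{example} \label{ex:intro}
Let $\SL_n(\C)$ act on $\sl_n(\C)$ by conjugation. Each of the following subspaces has diameter at least $3$ (Appendix~\ref{sec:examples}).
\begin{itemize}
  \item For $n \geq 3$, take the traceless block upper triangular matrices $x$ with diagonal blocks of sizes $1, n-2, 1$ and with $x_{11} + x_{nn} = 0$. This subspace, from \cite[Proposition 4.4]{JS25}, has dimension $(n-1)^2$.
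  \item For $n = 4$, take the block upper triangular matrices with two traceless diagonal blocks of size $2$. This subspace has dimension $10 = (n-1)^2 + 1$.
\end{itemize}
\end{example}

\subsection{Large subspaces}

The central result of \cite{JS25} on conjugation says that nothing larger can fail.

\begin{theorem}[Jezernik--\v{S}penko] \label{thm:main}
Let $U$ be a proper subspace of $\sl_n(\C)$ with $\dim U > (n-1)^2$, and assume $(n, \dim U) \neq (4,10)$. Then
\[
  \diam_+^{\SL_n(\C)}(\sl_n(\C), U) = 2.
\]
\end{theorem}

This is \cite[Theorem 1.6]{JS25}, where all of $n = 4$ is excluded. The restatement in \cite[Theorem 4.3]{JS25} has no exclusion, but Example~\ref{ex:intro} shows that the pair $(4,10)$ has to be left out.

The original proof applies the Borel fixed point theorem to a variety of counterexamples in a Grassmannian, following Draisma, Kraft and Kuttler \cite{DKK06}. It then takes a description of Borel stable subspaces from Omladi\v{c}, Radjavi and \v{S}ivic \cite{ORS22}, and sorts those of dimension $(n-1)^2+1$ into four types by a nested case analysis. That analysis rests on an estimate for $n > 10$ and on a check by hand or computer for $6 \leq n \leq 10$. Finally, each type is seen to span $\sl_n(\C)$ together with its conjugate by the antidiagonal permutation matrix $F$.

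We know of no other proof. Later work of Ingrosso \cite{Ing26} and of Jezernik and \v{S}penko \cite{JS26} bounds diameters by averaging. At the threshold of Theorem~\ref{thm:main}, the averaging inequality \cite[Theorem A]{JS26} gives two conjugates whose sum has codimension at most $(2n-3)^2/(n^2-1)$. This is less than $4$, but it does not force codimension $0$ when $n \geq 3$.

\subsection{Contributions -- Leading terms and gaps}

We keep two ideas from \cite{JS25}: move $U$ towards the upper right corner, and then conjugate by $F$. The rest is replaced by two short steps.
\begin{itemize}
  \item We pass from a well-chosen conjugate of $U$ to the span $L$ of its leading terms. One derivative shows that $L$ is stable under brackets with strictly upper triangular matrices. This replaces the algebraic geometry.
  \item We look only at the \emph{gaps} of $L$, the indices $k$ with $E_{kk} - E_{k+1,k+1} \notin L$. Two gaps cost at least $2n-2$ dimensions, and a gap at $n/2$ costs at least $2n-3+(n-4)^2/4$. Any other gap is filled by $FLF$. This replaces the classification and explains the role of $n=4$.
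\end{itemize}

The first step is a version of Galligo's theorem that generic initial ideals are Borel fixed (see \cite[Section 15.9]{Eis95}, and \cite[Theorem 3.2]{CS13} for weight orders), and we prove it from scratch. The difference quotient in its proof is a standard device, which Ingrosso \cite[Theorem 4.1]{Ing26} uses to compare group and Lie diameters. The second step is the new part of the argument.

The first step alone also gives the other optimality theorem of \cite{JS25}.

\begin{theorem}[Jezernik--\v{S}penko] \label{thm:sl2}
If $V$ is an irreducible rational representation of $\SL_2(\C)$ and $0 \neq U \leq V$, then $\diam_+^{\SL_2(\C)}(V,U) = \lceil \dim V / \dim U \rceil$.
\end{theorem}

The proof in \cite{JS25} goes through Hermite interpolation. A second proof in \cite{JS26} shows that any two subspaces can be translated into transversal position, and we derive that same statement.

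\subsection{Reader's guide}

We construct the space of leading terms in Section~\ref{sec:leading} and try it out on $\SL_2(\C)$ in Section~\ref{sec:sl2}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:conjugation}, using only Section~\ref{sec:leading}. Appendix~\ref{sec:examples} verifies Example~\ref{ex:intro}.

\section{Leading Terms} \label{sec:leading}

\subsection{Approximating subspaces}

Let $t$ be a positive parameter tending to $0$ or to $\infty$. Say that subspaces $A_t \leq V$ \emph{approximate} $A \leq V$ if every vector of $A$ is a limit of vectors $a_t \in A_t$. It is enough to check this on a spanning set of $A$. In particular, approximation is compatible with sums of subspaces.

\begin{lemma} \label{lem:approx}
If $A_t$ approximate $A$, then eventually $\dim A_t \geq \dim A$.
\end{lemma}
\begin{proof}
Approximate a basis of $A$. Linear independence is an open condition.
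\end{proof}

\subsection{Raising a subspace}

Suppose $V = \bigoplus_{m \in \ZZ} V_m$ is graded, and that for each $t > 0$ some $\delta_t \in G$ acts on every $V_m$ as the scalar $t^m$. A subspace is \emph{graded} if it is the sum of its intersections with the $V_m$. Call a linear map $R \colon V \to V$ a \emph{raising operator} of degree $a > 0$ if $R V_m \leq V_{m+a}$ for all $m$, and each $e^{tR}$ is the action of an element of $G$.

\begin{proposition} \label{prop:leading}
For every $U \leq V$ there is a graded subspace $L$ with $\dim L = \dim U$ that is approximated by translates of $U$ and is stable under all raising operators.
\end{proposition}
\begin{proof}
Write $V_{\leq m} = \bigoplus_{i \leq m} V_i$. Replace $U$ by a translate that maximizes the integer
\begin{equation} \label{eq:max}
  \sum_{i \,:\, V_i \neq 0} \dim (U + V_{\leq i}).
\end{equation}
Let $L_m$ be the projection of $U \cap V_{\leq m}$ to $V_m$, and let $L = \bigoplus_m L_m$ be the space of leading terms. As $L_m \cong (U \cap V_{\leq m})/(U \cap V_{\leq m-1})$, we have $\dim L = \dim U$.

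Take $0 \neq x \in L_m$, and choose $u \in U \cap V_{\leq m}$ projecting to $x$. Then $t^{-m} \delta_t \cdot u \to x$ as $t \to \infty$. Hence the translates $\delta_t \cdot U$ approximate $L$.

Now let $R$ be a raising operator of degree $a$, and let $t \to 0$. For every $i$, the spaces $e^{tR} U + V_{\leq i}$ approximate $U + V_{\leq i}$. By Lemma~\ref{lem:approx}, no term of \eqref{eq:max} decreases when $U$ is replaced by $e^{tR}U$ with $t$ small, and so by maximality no term increases. But $e^{tR} U + V_{\leq m}$ contains the vector
\[
  (e^{tR} u - u)/t \longrightarrow Ru,
\]
so these spaces even approximate $U + V_{\leq m} + \C Ru$. Lemma~\ref{lem:approx} therefore forces $Ru \in U + V_{\leq m}$, say $Ru - v \in U$ with $v \in V_{\leq m}$. The vector $Ru - v$ lies in $V_{\leq m+a}$, and its component of degree $m+a$ is $Rx$. Thus $Rx \in L$.
\end{proof}

\section{Irreducible Representations of $\SL_2(\C)$} \label{sec:sl2}

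Here $V$ is the space of binary forms of degree $k$, with basis $e_i = X^i Y^{k-i}$ for $0 \leq i \leq k$. Place $e_i$ in degree $2i-k$ and take $\delta_t = \diag(t,t^{-1})$. The map $X \partial_Y \colon e_i \mapsto (k-i) e_{i+1}$ is a raising operator, since its exponentials are the substitutions $Y \mapsto Y + tX$. A graded subspace that is stable under it is spanned by a final segment of $e_0, \dots, e_k$.

\begin{proof}[Proof of Theorem~\ref{thm:sl2}]
Let $W \leq V$ be any subspace. By Proposition~\ref{prop:leading}, translates of $W$ approximate the span of the last $\dim W$ basis vectors, and likewise for $U$. The substitution $(X,Y) \mapsto (Y,-X)$ reverses the basis up to signs, so translates of $U$ also approximate the span of the first $\dim U$ basis vectors. Lemma~\ref{lem:approx} gives $g, h \in \SL_2(\C)$ with
\[
  \dim (W + g^{-1}h \cdot U) = \dim (g \cdot W + h \cdot U) \geq \min \{ \dim W + \dim U, \ \dim V \}.
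\]
Starting from $W = 0$ and adding one translate at a time, we reach $V$ after $\lceil \dim V / \dim U \rceil$ steps.
\end{proof}

\section{Conjugation -- Large Subspaces} \label{sec:conjugation}

Scalar matrices act trivially by conjugation, so we may use $\GL_n(\C)$ in place of $\SL_n(\C)$. Write $E_{ij}$ for the matrix units and put $H_k = E_{kk} - E_{k+1,k+1}$ for $1 \leq k < n$. Let $F = F^{-1}$ be the antidiagonal permutation matrix, so that
\[
  F E_{ij} F = E_{n+1-i,\,n+1-j} \qquad \text{and} \qquad F H_{n-k} F = -H_k.
\]

\subsection{Counting gaps}

\begin{proposition} \label{prop:gaps}
Let $L \leq \sl_n(\C)$ be spanned by diagonal matrices and off-diagonal matrix units, with $[E_{ij}, L] \leq L$ for all $i < j$. If $\codim L \leq 2n-3$ and $(n, \codim L) \neq (4,5)$, then $L + FLF = \sl_n(\C)$.
\end{proposition}

\begin{figure}[t]
\begin{tikzpicture}[x=4mm,y=-4mm]
  \fill[gray!25] (0.5,2.5) rectangle (2.5,8.5);
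  \fill[gray!25] (2.5,5.5) rectangle (5.5,8.5);
  \draw (0.5,0.5) rectangle (2.5,2.5);
  \draw (2.5,2.5) rectangle (5.5,5.5);
  \draw (5.5,5.5) rectangle (8.5,8.5);
  \foreach \r in {1,...,8} { \foreach \c in {1,...,8} { \node at (\c,\r) {$\cdot$}; } }
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[x=4mm,y=-4mm]
  \fill[gray!25] (0.5,4.5) rectangle (4.5,8.5);
  \draw (0.5,0.5) rectangle (4.5,4.5);
  \draw (4.5,4.5) rectangle (8.5,8.5);
  \foreach \r in {1,...,8} { \foreach \c in {1,...,8} { \node at (\c,\r) {$\cdot$}; } }
\end{tikzpicture}
\caption{The shaded matrix units are missing from $L$ when there are two gaps (left) or a gap at $n/2$ (right).}
\label{fig:gaps}
\end{figure}

\begin{proof}
Call $k$ a \emph{gap} if $H_k \notin L$. If $E_{ij} \in L$ with $j \leq k < i$, then bracketing with $E_{k+1,i}$ (unless $i = k+1$) and with $E_{jk}$ (unless $j = k$) gives $E_{k+1,k} \in L$, and so $H_k = [E_{k,k+1}, E_{k+1,k}] \in L$. Hence a gap $k$ excludes from $L$ all $E_{ij}$ with $j \leq k < i$ (see Figure~\ref{fig:gaps}). It also costs at least one more dimension on the diagonal.

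Suppose $k < \ell$ are both gaps. With $a = k$, $b = \ell - k$ and $c = n - \ell$, we get
\begin{align*}
  \codim L &\geq 1 + ab + bc + ca \\
  &= 2n - 2 + (a-1)(b-1) + (b-1)(c-1) + (c-1)(a-1),
\end{align*}
which exceeds $2n-3$. Suppose next that $n/2$ is a gap. Then
\[
  \codim L \geq 1 + n^2/4 = 2n - 3 + (n-4)^2/4,
\]
which forces the excluded case $(n, \codim L) = (4,5)$. So \emph{there is at most one gap, and it is not $n/2$}.

It follows that, for every $k$, at least one of $H_k$ and $H_{n-k}$ lies in $L$. Thus $L + FLF$ contains every $H_k$, and hence all traceless diagonal matrices.

Next, $[E_{k,k+1}, H_\ell]$ is a nonzero multiple of $E_{k,k+1}$ whenever $|\ell - k| \leq 1$. One of these $H_\ell$ lies in $L$, because there is at most one gap, and none if $n = 2$. So $L$ contains every $E_{k,k+1}$. Taking further brackets, it contains every $E_{ij}$ with $i < j$, and then $FLF$ contains every $E_{ij}$ with $i > j$.
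\end{proof}

\subsection{Diameter $2$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Grade $\sl_n(\C)$ by placing $E_{ij}$ in degree $2^j - 2^i$, and let $\delta_t$ be the diagonal matrix with $i$-th entry $t^{-2^i}$. Diagonal matrices have degree $0$, and the off-diagonal units have distinct nonzero degrees. So a graded subspace is spanned by diagonal matrices and off-diagonal units. For $i < j$, the map $\ad E_{ij}$ is a raising operator of degree $2^j - 2^i$, since $e^{t \ad E_{ij}}$ is conjugation by $I + tE_{ij}$.

Let $L$ be given by Proposition~\ref{prop:leading}, and let $U_t$ be conjugates of $U$ that approximate it. The assumptions on $\dim U$ say that $\codim L \leq 2n-3$ and $(n, \codim L) \neq (4,5)$. By Proposition~\ref{prop:gaps}, the spaces $U_t + F U_t F$ approximate $L + FLF = \sl_n(\C)$, and by Lemma~\ref{lem:approx} they eventually equal $\sl_n(\C)$. Since $U$ is proper, the diameter is exactly $2$.
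\end{proof}

\begin{remark}
A Borel stable subspace satisfies the first sentence of Proposition~\ref{prop:gaps}. A reader willing to use the fixed point reduction \cite[Proposition 2.3]{JS25} can therefore deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:gaps} alone.
\end{remark}

\appendix

\section{Examples} \label{sec:examples}

Let $U$ be either subspace from Example~\ref{ex:intro}. It is stable under conjugation by the group $B$ of invertible upper triangular matrices. As in \cite[Proposition 4.4]{JS25}, we use this to reduce to a permutation matrix. The condition $U + gUg^{-1} = \sl_n(\C)$ is open in $g$, and $BFB$ is dense in $\GL_n(\C)$ by the LU decomposition. So if two conjugates of $U$ span $\sl_n(\C)$, the condition holds for some $g = bFb'$ with $b, b' \in B$. But then
\[
  \sl_n(\C) = U + gUg^{-1} = b\,(U + FUF)\,b^{-1}.
\]
This is impossible, since $U$ and $FUF$ lie in a common hyperplane of $\sl_n(\C)$, namely $x_{11} + x_{nn} = 0$ in the first example and $x_{11} + x_{22} = 0$ in the second.

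\end{document}
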